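\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\D}{\mathbb D}\newcommand{\TT}{\mathbb T}
\newcommand{\St}{\mathbb S}\newcommand{\PP}{\mathbb P}\newcommand{\WW}{\mathbb W}
\newcommand{\EE}{\mathbf E}\newcommand{\HA}{\mathbf H}
\newcommand{\pa}{\partial}\newcommand{\eps}{\varepsilon}\newcommand{\sem}{\setminus}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Imm}{Im}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Reversibility of SLE in Annuli and the Reversal of Radial SLE for $\kappa>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
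We prove that, for every $\kappa>4$, the reversibility of whole-plane SLE$_\kappa$ extends to all doubly connected domains. Given disjoint initial and final pieces of a whole-plane SLE$_\kappa$ trace, we find the law of the piece between them and show that it is reversible. It is an annulus SLE, whose partition function is an explicit integral of theta functions, followed by a chordal curve. This also identifies the time-reversal of radial SLE$_\kappa$ for all $\kappa>4$. The corresponding statements were known for $\kappa\le4$. The tools are a resampling argument and the study of a one-dimensional diffusion as the modulus tends to zero.
\end{abstract}

\section{Introduction}
A Schramm--Loewner evolution (SLE) is grown from one of its ends, so its definition says little about its time-reversal. Chordal SLE$_\kappa$ is reversible for $\kappa\le 8$ (\cite{Z08}\cite{MS3}). For $\kappa>8$ its reversal is a different process, SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ (\cite{MS4}).

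Zhan \cite{Z15} proved that whole-plane SLE$_\kappa$ is reversible for $\kappa\in(0,4]$. He obtained this together with a finer statement. Given an initial and a final piece of the trace, the piece in between is an annulus SLE with a marked point, and this process is reversible in every doubly connected domain. Shrinking one boundary component to a point gives the reversal of radial SLE$_\kappa$. Shrinking both gives the whole-plane theorem.

Miller and Sheffield \cite{MS4} extended the whole-plane theorem to $\kappa\le8$, and Ang and Yu \cite{AY} to $\kappa>8$. As far as we know, the finer statement has remained restricted to $\kappa\le4$. Two things change beyond that value. A curve crossing an annulus now reaches the other boundary component away from its target. Also, for $\kappa>8$, chordal SLE$_\kappa$ cannot be used to finish the crossing, since it is not reversible. We prove the finer statement for all $\kappa>4$.

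Let $D$ be a doubly connected domain, and let $a,b$ be prime ends on different boundary components. Map $D$ conformally onto $\{0<\Imm z<p\}/2\pi\Z$, with $a\mapsto\xi\in\R$ and $b\mapsto y+ip$. We call $p$ the modulus and $X=\xi-y\in\R/2\pi\Z$ the \emph{twist}. When a curve grows from $a$, the modulus of the remaining domain decreases, and its twist is a process $X_p$.

Let $\Theta,\Theta_I$ be the theta functions in (\ref{theta}), let $\HA_I=2\Theta_I'/\Theta_I$, and put
$$x_\kappa=\pi\Big(\frac{\min\{\kappa,8\}}2-2\Big),\qquad G(p,x)=\sum_{n\in\Z}e^{-\kappa n^2p/2}\cos(nx_\kappa)\,e^{inx},$$
\begin{equation}\label{Psi}
\Psi(p,x)=\int_0^{2\pi}\Big(\frac{\Theta'(p,0)\,\Theta_I(p,x)}{\Theta(p,u)\,\Theta_I(p,x-u)}\Big)^{4/\kappa}G(p,x-2u)\,du,\qquad
\Lambda_\kappa=\kappa\frac{\Psi'}{\Psi}-\HA_I .
\end{equation}

\begin{Definition}\label{full}
For $\kappa>4$, the \emph{full annulus SLE$_\kappa$} trace in $D$ from $a$ to $b$ is built as follows.
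\begin{enumerate}[(i)]
\item Run annulus SLE$(\kappa,\Lambda_\kappa)$ from $a$ with marked point $b$ until it hits the boundary component of $b$. Let $U$ be the remaining simply connected domain with $b$ on its boundary. The boundary component is cut at the hitting point. Its two ends are prime ends of $U$, one to the left and one to the right of the curve.
\item The twist, taken in $(0,2\pi)$, tends to $x_\kappa$ or to $2\pi-x_\kappa$. Choose the left prime end in the first case and the right one in the second. For $\kappa=6$, where the two limits agree, toss a fair coin.
\item Continue in $U$ from the chosen prime end to $b$. Use chordal SLE$_\kappa$ if $\kappa\le8$. If $\kappa\ge8$, use chordal SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ with force points at the two prime ends.
\end{enumerate}
The \emph{full disc SLE$_\kappa$} trace, from an interior point to a boundary point of a simply connected domain, is built in the same way from disc SLE$(\kappa,\Lambda_\kappa)$.
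\end{Definition}

\begin{Theorem}\label{main}
Let $\kappa>4$. The limits required in Definition \ref{full} exist almost surely, and the following hold.
\begin{enumerate}[(a)]
\item For every $(D,a,b)$, the time-reversal of a full annulus SLE$_\kappa$ trace from $a$ to $b$ is a full annulus SLE$_\kappa$ trace from $b$ to $a$.
\item Stop a whole-plane SLE$_\kappa$ trace at a stopping time, and stop its reversal at a stopping time of the reversal. Given these two pieces, on the event that they are disjoint, the piece between them is a full annulus SLE$_\kappa$ trace from one tip to the other.
\item The time-reversal of a radial SLE$_\kappa$ trace from $a$ to $z$ is a full disc SLE$_\kappa$ trace from $z$ to $a$.
\end{enumerate}
\end{Theorem}

Together with \cite{Z15}, this describes the reversal of radial SLE$_\kappa$ for every $\kappa>0$. The reversibility of whole-plane SLE$_\kappa$ is an input to our proof, and we do not reprove it. Unlike \cite{Z15}, we do not allow a drift in the driving function.

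Here is the idea. The commutation coupling of \cite{Z15} exists for every positive periodic solution of a linear PDE, so commutation alone does not single out the true joint law of the two ends. We first show that the true law belongs to this family. The Markov properties of the trace and of its reversal allow us to resample either end, and the resulting Markov kernel has only one invariant law for each modulus and twist. It follows that the twist of reversed radial SLE, read in the direction of \emph{increasing} modulus, solves an explicit SDE. Only its starting point at $p=0$ is left undetermined. We find this point by comparison with the law of the trace after the two ends have touched, which can be derived from chordal results. Finally, (\ref{Psi}) is the solution of the PDE that has this starting point.

Characterizing SLE by resampling goes back to \cite{MS2}. Lemma \ref{kernel} uses the backward flow in the manner of Rohde and Zhan \cite{RZ}. Integrals like (\ref{Psi}), with one screening variable, were used for the same heat equation by Etingof and Kirillov \cite{EK}, and for annulus SLE by Byun, Kang and Tak \cite{BKT}. For $\kappa\le4$, Lawler \cite{Law} gave another construction of annulus SLE, based on the Brownian loop measure.

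Sections \ref{prelim} and \ref{loewner} fix notation and state the results we quote. Section \ref{pde} studies $\Psi$ and the SDE for the twist. Section \ref{resample} contains the resampling argument, and Section \ref{contact} describes the trace after contact. Theorem \ref{main} is proved in Section \ref{rev}. The last section treats $\kappa=6$.

\section{Preliminary}\label{prelim}
\subsection{Symbols}
Throughout, $\kappa>4$, $\sigma=\frac4\kappa-1<0$, and $B$ is a standard Brownian motion. Let $\D$, $\TT$, $\HH$ be the unit disc, the unit circle and the upper half-plane, and let $\St_p=\{0<\Imm z<p\}$. The map $z\mapsto e^{iz}$ identifies the cylinder $\C/2\pi\Z$ with $\C\sem\{0\}$, and $\HH/2\pi\Z$ with $\D\sem\{0\}$. Objects on the cylinder and their lifts are denoted by the same letter. For $x\in\R$, let $\|x\|=\dist(x,2\pi\Z)$. As in \cite{Z15}, $\cot_2(z)$ means $\cot(z/2)$, and similarly for other functions. A prime denotes a derivative in the space variable. Curves are considered up to increasing reparametrization.

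\subsection{Special functions}
Let
\begin{equation}\label{theta}
\Theta(p,z)=2\sum_{n\ge0}(-1)^ne^{-(n+\frac12)^2p}\sin\big((n+\tfrac12)z\big),\qquad
\Theta_I(p,z)=\sum_{n\in\Z}(-1)^ne^{-n^2p}e^{inz}.
\end{equation}
Both solve $\pa_pf=f''$. Put $\ell=\Theta'/\Theta$, $\ell_I=\Theta_I'/\Theta_I$, $\HA=2\ell$, $\HA_I=2\ell_I$. The classical identity $(\zeta(u)+\zeta(v)+\zeta(w))^2=\wp(u)+\wp(v)+\wp(w)$, for $u+v+w=0$, takes the form
\begin{equation}\label{FS}
\ell_I'(x)+\ell'(u)+\ell_I'(x-u)+\big(\ell_I(x)-\ell(u)-\ell_I(x-u)\big)^2=\Theta'''(p,0)/\Theta'(p,0).
\end{equation}
On $\R$, the functions $\HA_I$ and $\HA_I'$ are $O(e^{-p})$ as $p\to\infty$. Poisson summation gives, for $p\le1$ and $0<x<2\pi$,
\begin{equation}\label{small}
\Theta_I(p,x)\asymp p^{-1/2}e^{-(x-\pi)^2/4p},\qquad \Theta(p,x)\asymp\Theta_I(p,x)\min\{1,\|x\|/p\}.
\end{equation}
We also have (\cite[Section 2.3]{Z15})
\begin{equation}\label{HI}
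\HA_I(p,x)=\frac\pi p\,\mathrm{P.V.}\sum_{n\in\Z}\tanh_2\Big(\frac{\pi(x-2n\pi)}p\Big)-\frac xp .
\end{equation}
Hence $V(p,x):=\HA_I'(p,x)+1/p$ satisfies
\begin{equation}\label{V}
0<V(p,x)\le Cp^{-2}e^{-\pi\|x\|/p},\qquad p\le1 .
\end{equation}
Since $\HA_I'(p,x)=-2\wp(x+ip)+\text{const}$, the function $V$ is decreasing in $\|x\|$.

\section{Loewner Equations}\label{loewner}
\subsection{Whole-plane, annulus and strip equations}
A whole-plane Loewner curve $\gamma$ starts from $-i\infty$ in the cylinder. Its maps $g_t$ send the unexplored domain onto $\HH$, satisfy $g_t(z)=z-it+o(1)$ at $+i\infty$, and solve $\pa_tg_t=\cot_2(g_t-W_t)$. For whole-plane SLE$_\kappa$, $W$ is a stationary Brownian motion on $\R/2\pi\Z$ with speed $\kappa$. The image of the future under $g_t-W_t$ is a radial SLE$_\kappa$ trace from $0$ to $+i\infty$, independent of the past.

A Loewner curve in an annulus is parametrized by the decreasing modulus $p$. Its maps onto $\St_p$ solve $-\pa_pg=\HA(p,g-\xi_p)$. The twist satisfies
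\begin{equation}\label{twist}
dX_p=d\xi_p-\HA_I(p,X_p)\,dp .
\end{equation}
For annulus SLE$(\kappa,\Lambda)$, in the time $-p$, the driving function $\xi$ is $\sqrt\kappa B$ with drift $\Lambda(p,X_p)$. Disc SLE$(\kappa,\Lambda)$ starts from an interior point at $p=\infty$ and obeys the same equation. A disc Loewner curve stopped at modulus $p$ is determined by $(X_q)_{q\ge p}$.

Let $\beta$ be a continuum that contains $+i\infty$ and is disjoint from $\gamma$. Let $\varphi_t$ map $\HH\sem g_t(\beta)$ onto $\St_{p(t)}$, normalized so that the maps $\varphi_t\circ g_t$ obey the annulus equation. For any continuous $W$ (\cite[Sections 4.2, 5.2]{Z15}),
\begin{equation}\label{ensemble}
\xi=\varphi_t(W_t),\qquad \frac{dp}{dt}=-\varphi_t'(W_t)^2,\qquad(\pa_t\varphi_t)(W_t)=-3\varphi_t''(W_t).
\end{equation}

The strip equation in $\St_\pi$ is $\pa_tg=\coth_2(g-\xi_t)$. Chordal SLE$_\kappa(\rho)$ from $0$ to $+\infty$ with force point $-\infty$ has, until it meets the upper boundary, the strip driving function
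\begin{equation}\label{strip}
\xi_t=\sqrt\kappa B_t+(\rho+3-\kappa/2)\,t .
\end{equation}
This is a coordinate change from \cite{SW}. We also use from \cite{SW} that radial SLE$_\kappa$ and chordal SLE$_\kappa$ are locally equivalent until their targets are separated. The density is a function of the unexplored domain and the tip.

\subsection{Known results}
\begin{Theorem}[\cite{MS4}\cite{AY}]\label{wp}
Whole-plane SLE$_\kappa$ is reversible.
\end{Theorem}

The next theorem is Theorem 5.1 with Lemma 4.1 of \cite{Z15}, where it is stated for all $\kappa>0$.

\begin{Theorem}[Zhan]\label{coupling}
Let $\Psi$ be a positive, even, $2\pi$-periodic solution of
\begin{equation}\label{PDE}
\pa_p\Psi=\tfrac\kappa2\Psi''+\sigma\HA_I'\Psi ,
\end{equation}
and let $\Lambda=\kappa\Psi'/\Psi-\HA_I$. Two whole-plane SLE$_\kappa$ traces, started from $-i\infty$ and $+i\infty$, can be coupled as follows. Given either one up to a finite stopping time, the other, until it meets that piece, is a disc SLE$(\kappa,\Lambda)$ trace whose marked point is the tip of the piece.
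\end{Theorem}

We also need the following facts from imaginary geometry.

\begin{Proposition}[Miller and Sheffield]\label{IG}\
\begin{enumerate}[(i)]
\item Let $4<\kappa<8$. Chordal SLE$_\kappa$ is reversible (\cite{MS3}).
\item Let $4<\kappa<8$, and let $\gamma$ be a chordal or radial SLE$_\kappa$ trace. Follow its left boundary from the target until it first meets a given boundary arc adjacent to the starting point on the left, and call this path $\zeta$. In the radial case, use the left boundary of the lift to $\HH$, and stop on meeting $\R$. Given $\zeta$, the trace is a chordal SLE$_\kappa(\frac\kappa2-4)$ in the domain cut out by $\zeta$, with its force point at the end of $\zeta$, on the left (\cite[Section 4]{MS4}, \cite[Section 7]{MS1}).
\item Let $\kappa\ge8$, and let $\gamma$ be a chordal SLE$_\kappa$ trace from $a$ to $b$. Its reversal is SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ with force points $b^\pm$. The trace swallows no point without hitting it, and it visits each given point $z$ exactly once, at a time $\tau_z$. At that time the unexplored domain is a Jordan domain whose closure meets the original boundary in an arc. If $z$ is a boundary point, then given the outer boundary of $\gamma[0,\tau_z]$, this piece is a chordal SLE$_\kappa(\frac\kappa2-4)$ from $a$ to $z$. Its force point is the other end of the outer boundary (\cite[Sections 1.2, 4]{MS4}, \cite[Section 7]{MS1}).
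\end{enumerate}
\end{Proposition}

In (ii), $\zeta$ is a flow line of the field for which $\gamma$ is the counterflow line, and the weights are read from the boundary data. In the radial case the field changes by $2\pi/\sqrt\kappa$ on going around the target in cylinder coordinates. This is exactly what gives weight $0$ to the far side of $\zeta$.

\section{The Partial Differential Equation}\label{pde}
\subsection{An explicit solution}
\begin{Proposition}\label{solves}
The function $\Psi$ in (\ref{Psi}) is smooth, positive, even and $2\pi$-periodic. It solves (\ref{PDE}), and tends uniformly to a positive constant as $p\to\infty$.
\end{Proposition}
{\bf Proof.} Let $\alpha=4/\kappa<1$, and write the integrand as $FG$. The function $G$ is a sum of Gaussian kernels centered on $\Sigma:=\{\pm x_\kappa\}+2\pi\Z$. So it is positive and solves $\pa_pG=\frac\kappa2G''$. The singularities of $F$ at $u=0,2\pi$ are integrable. Evenness follows from the substitution $u\mapsto2\pi-u$. As $p\to\infty$, $\Psi\to\int_0^{2\pi}(2\sin_2u)^{-\alpha}du$.

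Let $a_1=\ell_I(x)$, $a_2=\ell(u)$, $a_3=\ell_I(x-u)$, and let $a_j'$ be the values of $\ell_I'$ or $\ell'$ at the same points. Put $r=\Theta'''(p,0)/\Theta'(p,0)$. Then
$$\frac{\pa_pF}F=\alpha\big(r+a_1'+a_1^2-a_2'-a_2^2-a_3'-a_3^2\big),\quad \frac{\pa_xF}F=\alpha(a_1-a_3),\quad\frac{\pa_uF}F=\alpha(a_3-a_2).$$
Using $\frac\kappa2=\frac2\alpha$ and $\sigma\HA_I'=2(\alpha-1)a_1'$, we get
$$\big(\pa_p-\tfrac\kappa2\pa_x^2-\sigma\HA_I'\big)(FG)-2\pa_u\big[(a_1-a_3)FG\big]
=\alpha FG\big[r-a_1'-a_2'-a_3'-(a_1-a_2-a_3)^2\big].$$
The right side vanishes by (\ref{FS}). Now integrate in $u$. There is no boundary term, because $(a_1-a_3)F=O(\|u\|^{1-\alpha})$. $\Box$

\begin{Lemma}\label{laplace}
As $p\to0$, $2\kappa p\ln\big(\Psi(p,x)/\Psi(p,x_\kappa)\big)\to-\dist(x,\Sigma)^2$, uniformly in $x$.
\end{Lemma}
{\bf Proof.} Let $x\in[0,2\pi]$, and consider first $u\in[0,x]$. Put $v=x-2u\in[-x,x]$. By (\ref{small}), up to an additive constant and subexponential factors, $2\kappa p$ times the logarithm of the integrand is the maximum over $c\in\Sigma$ of
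$$-2(x-\pi)^2+2(u-\pi)^2+2(x-u-\pi)^2-(v-c)^2=2\pi^2-x^2+2cv-c^2 .$$
The maximum over $v$ is $2\pi^2-(x-|c|)^2$. Maximizing over $c$ then gives $2\pi^2-\dist(x,\Sigma)^2$. The range $u\in[x,2\pi]$ gives the same value, by the symmetry $(x,u)\mapsto(2\pi-x,2\pi-u)$. Laplace's method finishes the proof. $\Box$

\subsection{Diffusion processes}
Let $\WW_{p,x}$ be the law of the process $X_q=x+\sqrt\kappa B_{q-p}$, $q\ge p$, on $\R/2\pi\Z$. Note that the modulus increases here. Define
$$w_p=\exp\Big(\sigma\int_p^\infty\big(\HA_I'(q,X_q)+q^{-1}1_{q\le1}\big)dq\Big),\qquad h(p,x)=\WW_{p,x}[w_p],\qquad d\PP_{p,x}=\frac{w_p\,d\WW_{p,x}}{h(p,x)}.$$
For $p\le1$, the weight $w_p$ is comparable to $\exp(\sigma\int_p^1V(q,X_q)dq)\le1$. Under $\PP_{p,x}$,
\begin{equation}\label{SDE}
dX_q=\sqrt\kappa\,dB_q+m(q,X_q)\,dq,\qquad m=\kappa h'/h .
\end{equation}
Since $\sigma V$ increases with $\|x\|$, the monotone coupling of reflected Brownian motions shows that $h$ increases with $\|x\|$. So the process $Y=\|X\|$ has a nonnegative drift. By (\ref{V}) and interior gradient estimates, for each $\delta>0$,
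\begin{equation}\label{hbound}
c_\delta\le h\le C,\qquad|m|\le C_\delta\qquad\text{on }\{q\le1,\ \|x\|\ge\delta\}.
\end{equation}

We call a process $(X_q)_{q>0}$ \emph{admissible} if, for each $p>0$, the law of $(X_q)_{q\ge p}$ given $X_p$ is $\PP_{p,X_p}$. By the Markov property, it is enough to check this for a sequence $p\to0$. An admissible process solves (\ref{SDE}) on $(0,\infty)$.

\begin{Lemma}\label{reference}
The twist of disc SLE$(\kappa,\Lambda_\kappa)$ is admissible. The law of $X_p$ has a positive even density, and $\|X_p\|\to\|x_\kappa\|$ in probability as $p\to0$.
\end{Lemma}
{\bf Proof.} By (\ref{twist}), in the time $-p$ the twist has drift $\kappa\Psi'/\Psi$. Let $P>p$. By (\ref{PDE}) and Girsanov's theorem, given $X_P$, its law on $[p,P]$ is that of Brownian motion weighted by
$$\frac{\Psi(p,X_p)}{\Psi(P,X_P)}\exp\Big(\sigma\int_p^P\HA_I'(q,X_q)\,dq\Big).$$
Let $P\to\infty$. Then $(X_q)_{q\ge p}$ is stationary Brownian motion on the circle, weighted by a constant times $\Psi(p,X_p)w_p$. So $X$ is admissible, and the density of $X_p$ is proportional to $\Psi(p,x)h(p,x)$. The last claim follows from Lemma \ref{laplace} and (\ref{hbound}). $\Box$

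\begin{Lemma}\label{finite}
Let $X$ be admissible. Then $\EE\int_0^1|m(q,X_q)|\,dq<\infty$, so $X_{0+}$ exists. Moreover, $\|X_p\|/p\to\infty$ in probability as $p\to0$.
\end{Lemma}
{\bf Proof.} Apply the It\^o--Tanaka formula to the bounded process $2\sin_2(Y_q)$. The local time at $0$ contributes a nonnegative term. Hence $\EE\int_0^1\cos_2(Y_q)|m|\,dq\le2+\kappa/4$. On $\{Y_q\ge\pi/2\}$ we use (\ref{hbound}) instead. This proves the first claim. Since $Y$ has nonnegative drift, it dominates a reflected Brownian motion on $[0,\pi]$ started from $0$ at time $0$. This proves the second. $\Box$

\begin{Lemma}\label{unique}
For each $y\in[0,\pi]$, there is at most one law of an admissible process that is invariant under $X\mapsto-X$ and has $\|X_{0+}\|=y$.
\end{Lemma}
{\bf Proof.} It suffices to show that the law of $Y$ is determined. For $y>0$, the drift is bounded near the starting point by (\ref{hbound}), and Girsanov's theorem applies.

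Let $y=0$. We claim that $Y_q/\sqrt q$ is tight as $q\to0$. Fix $p\le1/2$ and $x\ne0$. Under $\PP_{q,z}$, the probability that $Y$ avoids $0$ until time $1$ increases with $\|z\|$, by monotone coupling. So conditioning $\PP_{p,x}$ on this event increases the drift of $Y$, and makes $Y$ stochastically larger.

The conditioned law has density $w_p/\mathbb Q[w_p]$ with respect to $\mathbb Q$, the law $\WW_{p,x}$ conditioned on the same event. Under $\mathbb Q$, near $0$ and for $q\le1/2$, the process $Y$ is a three-dimensional Bessel process up to a bounded drift. In particular, $\mathbb Q[Y_q\le r]\le Cr^3(q-p)^{-3/2}$. By (\ref{V}),
$$\mathbb Q\int_p^1V(q,Y_q)\,dq\le C+C\int_p^{1/2}q^{-2}\min\{1,q^3(q-p)^{-3/2}\}\,dq\le C',$$
uniformly in $p$ and $x$. By Jensen's inequality, $\mathbb Q[w_p]\ge c>0$. Therefore, for $q\le1/2$,
$$\PP_{p,x}\big[Y_q>\|x\|+\lambda\sqrt q\,\big]\le C\,\mathbb Q\big[Y_q>\|x\|+\lambda\sqrt q\,\big],$$
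which tends to $0$ uniformly as $\lambda\to\infty$. Taking $x=X_p$ and $p\to0$ proves the claim. It follows that $\liminf_{q\to0}Y_q/\sqrt q<\infty$ a.s.

Now let $Y,\tilde Y$ come from two independent admissible processes started at $0$. The process $\tilde Y$ dominates a reflected Brownian motion that is independent of $Y$. Condition on $Y$ and apply Blumenthal's zero--one law along a sequence on which $Y_q/\sqrt q$ is bounded. This shows that $\tilde Y>Y$ at arbitrarily small times. The same holds with the roles exchanged. So the two processes meet at arbitrarily small times. They solve the same SDE, whose coefficients are regular for $q>0$, and hence they have the same law. $\Box$

\section{Resampling the Two Ends}\label{resample}
Consider disjoint stopped Loewner curves $\gamma$ from $-i\infty$ and $\beta$ from $+i\infty$. The \emph{flip} sends the pair $(\gamma,\beta)$ to $(-\beta,-\gamma)$. It preserves the modulus and the twist of the annulus between them, marked by the two tips.

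Let $\beta^\gamma\subset\HH$ be the image of $\beta$ under the centered Loewner map $g-W$ of $\gamma$. Let $\gamma^\beta$ be the same object for the flipped pair. Both are disc Loewner curves with marked point $0$. For such a curve $\omega$, let $A(\omega)=\varphi'(0)$, where $\varphi$ maps $\HH\sem\omega$ onto a strip $\St_p$ and commutes with translation by $2\pi$.

Let $\mathsf P$ be the law of whole-plane SLE$_\kappa$ stopped at time $0$ and translated so that $W_0=0$. Given $\omega$, sample $\gamma$ from $\mathsf P$ and define $\beta$ by $\beta^\gamma=\omega$. Let $k(\omega,\cdot)$ be the law of $\gamma^\beta$. This Markov kernel preserves the final modulus and twist.

\begin{Lemma}\label{kernel}
Suppose $\omega$ has final modulus $p$ and final twist $x$. Under $k(\omega,\cdot)$, the law of the twist process $(X_q)_{q\ge p}$ is equivalent to $\WW_{p,x}$. Moreover, $|\ln A(\omega)|$ is bounded by a constant that depends only on $p$.
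\end{Lemma}
{\bf Proof.} The twist process of $\gamma^\beta$ is obtained by shortening $\gamma$ while keeping $\beta$ fixed. The process $u\mapsto W_{-u}$ is $\sqrt\kappa$ times a Brownian motion. The set $g_{-u}(\beta)$ is the image of $\omega$ under the backward Loewner flow driven by it. So the maps $\varphi_{-u}$ in (\ref{ensemble}), normalized by $\varphi_0(0)=0$, are adapted to its filtration.

Write $q=p(-u)$, and evaluate all derivatives of $\varphi$ at the driving point. It\^o's formula in $u$ gives
$$d\xi=\varphi'\,dW+(3+\tfrac\kappa2)\varphi''\,du,\qquad dq=(\varphi')^2du .$$
By (\ref{twist}),
\begin{equation}\label{back}
dX_q=\sqrt\kappa\,dB_q+\Big((3+\tfrac\kappa2)\frac{\varphi''}{(\varphi')^2}-\HA_I(q,X_q)\Big)dq .
\end{equation}
By reflection, $f=\varphi^{-1}$ is univalent on $\{|\Imm z|<q\}$. Hence $|f''/f'|\le4/(q-|\Imm z|)$. The function $f''/f'$ has period $2\pi$ and mean zero. Its Fourier series then gives $|f''/f'|\le C_pe^{-q}$ on $\R$, for $q\ge p$.

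Since $\varphi''/(\varphi')^2=-f''/f'$, the drift in (\ref{back}) is at most $C_p'e^{-q}$ in absolute value. Girsanov's theorem therefore applies on all of $[p,\infty)$. The bound on $A$ follows from the same estimate, because $f'$ has mean $1$ on $\R$. $\Box$

\begin{Proposition}\label{gibbs}
Let $\beta$ be the reversal of a radial SLE$_\kappa$ trace, and let $\beta_p$ be $\beta$ stopped at modulus $p$.
\begin{enumerate}[(i)]
\item The twist process of $\beta$ is admissible.
\item There are laws $\mathcal A^*_{p,x}$ on curves crossing the marked annulus of modulus $p$ and twist $x$ with the following property. For a.e.\ $p$, the law of the rest of $\beta$ given $\beta_p$ is $\mathcal A^*_{p,X_p}$. The law $\mathcal A^*_{p,x}$ is reversible for a.e.\ $(p,x)$.
\end{enumerate}
\end{Proposition}
{\bf Proof.} By Theorem \ref{wp} and the Markov property of whole-plane SLE, the reversal of radial SLE is a Loewner curve. Let $Q_p$ be its law when stopped at modulus $p$.

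Take a whole-plane SLE$_\kappa$ trace. In this proof, let $\gamma_t$ and $\beta_s$ be the trace and its reversal, stopped at their own capacity times $t$ and $s$. Define a measure on pairs by
$$\Pi=\EE\iint1_{\{\gamma_t\cap\beta_s=\emptyset\}}\,A(\beta_s^{\gamma_t})^2A(\gamma_t^{\beta_s})^2\,\delta_{(\gamma_t,\beta_s)}\,dt\,ds .$$
This measure is invariant under translations. By Theorem \ref{wp}, it is invariant under the flip. A vertical translation changes $(t,s)$ to $(t+r,s-r)$. So restricting $\Pi$ to $0\le t<1$ or to $0\le s<1$ gives the same measure $\bar\Pi$ on pairs modulo translation, and $\bar\Pi$ is flip invariant.

For fixed $t$, (\ref{ensemble}) applied to the flipped pair gives $|dp|=A(\gamma_t^{\beta_s})^2ds$. By the Markov property of the forward trace, in the coordinates $(\gamma,\omega=\beta^\gamma)$,
$$\bar\Pi=\mathsf P(d\gamma)\otimes\mu_p(d\omega)\,dp,\qquad\text{where }\mu_p=A^2Q_p .$$
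The measure $\mu_p$ is finite by Lemma \ref{kernel}. Flip invariance now says that $\mu_pk=\mu_p$ for a.e.\ $p$.

Let $Q_p^\circ$ be the law of disc SLE$(\kappa,\Lambda_\kappa)$ stopped at modulus $p$. By Proposition \ref{solves}, Theorem \ref{coupling} applies to $\Psi$. The argument above, applied to that coupling, shows that $\mu_p^\circ=A^2Q_p^\circ$ is also $k$-invariant for a.e.\ $p$.

Fix $(p,x)$. By Lemma \ref{kernel}, every $k$-invariant probability measure on curves with final state $(p,x)$ is equivalent to $\WW_{p,x}$. There is at most one such measure. Otherwise the positive and negative parts of the difference of two of them would be invariant and mutually singular.

It follows first that, under $Q_p$, the variable $X_q$ has a density for $q>p$. So $X_q$ has a density for every $q$. It follows next that, for a.e.\ $(p,x)$, the conditional laws of $\mu_p$ and $\mu_p^\circ$ given $X_p=x$ agree. Dividing by $A^2$, the same is true for $Q_p$ and $Q_p^\circ$. Now (i) follows from Lemma \ref{reference}.

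For (ii), add to $\bar\Pi$ the piece of the trace between $\gamma$ and $\beta$, in annulus coordinates. By the Markov property of the forward trace, the conditional law of this piece, read from the tip of $\beta$, is a function $f(\beta^\gamma)$. By flip invariance, its law read from the tip of $\gamma$ is $f(\gamma^\beta)$. So $f(\gamma^\beta)$ is a.s.\ the time-reversal of $f(\beta^\gamma)$. Given $(p,x)$, the joint law of $(\beta^\gamma,\gamma^\beta)$ is equivalent to $\WW_{p,x}\otimes\WW_{p,x}$. Hence $f$ is a.s.\ equal to a constant $\mathcal A^*_{p,x}$, and this constant equals its own reversal. $\Box$

\section{The Trace after Contact}\label{contact}
Let $\gamma$ be a radial SLE$_\kappa$ trace in $\D$ from $1$, and let $\beta$ be its reversal. Let $T$ be the first time that $\beta$ hits $\TT$, and let $y=\beta(T)$. Let $U$ be the component of $\D\sem\beta[0,T]$ adjacent to $\TT\sem\{y\}$. Map $U$ onto $\St_\pi$ so that $\TT\sem\{y\}$ goes to $\R$ and $1$ goes to $0$.

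We will see that $\beta$ continues from one of the two ends of this strip. Put $\eps=1$ if this end is $+\infty$, and $\eps=-1$ otherwise. Seen by $\beta$, the value $\eps=1$ corresponds to the prime end on its right. Let
$$\nu=3-\frac{\min\{\kappa,8\}}2=1-\frac{x_\kappa}\pi .$$

\begin{Proposition}\label{after}
Given $\beta[0,T]$ and $\eps$, the rest of $\beta$ has the law in Definition \ref{full}(iii). The strip driving function of $\gamma$ in $U$ is $\sqrt\kappa B_t+\eps\nu t$, where $B$ is independent of $\beta[0,T]$ and $\eps$.
\end{Proposition}
{\bf Proof.} {\it Case $4<\kappa<8$.} First let $\gamma^\circ$ be a chordal SLE$_\kappa$ trace in $\HH$ from $0$ to $\infty$. Let $\zeta^\circ$ be its left boundary from $\infty$ to the first point $y^\circ$ in $[-1,0]$. The reversal of $\gamma^\circ$ first hits $[-1,0]$ at $y^\circ$, and at that time it has determined $\zeta^\circ$. By Proposition \ref{IG}(i), its remaining part is a chordal SLE$_\kappa$. Given $\zeta^\circ$, the law of $\gamma^\circ$ is described by Proposition \ref{IG}(ii). By conformal invariance, we have proved:

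\smallskip\noindent$(*)$ For a chordal SLE$_\kappa(\frac\kappa2-4)$ trace with force point $v$ away from its starting point, condition on the part after the last visit to $v$. Then the earlier part is a chordal SLE$_\kappa$ trace to $v$ in the remaining domain.\smallskip

Now lift the radial trace $\gamma$ to $\HH$, starting from $0$. Let $\zeta$ be as in Proposition \ref{IG}(ii). Its endpoint $v$ is the last point of the negative axis visited by the lift. We may apply $(*)$ to $\gamma$ given $\zeta$.

Let $E$ be the event that $\gamma$ does not return to $\TT$ after its last visit to $v$. This event is determined by the part of $\gamma$ after that visit. On $E$, this part is $\beta[0,T]$, and it determines $\zeta$ together with the choice of side. So on $E$ the earlier part of $\gamma$ is a chordal SLE$_\kappa$ in $U$ from $1$ to a prime end at $y$. The complement of $E$ is the mirror image of $E$, and is handled in the same way. The claims now follow from Proposition \ref{IG}(i) and (\ref{strip}) with $\rho=0$.

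\medskip
{\it Case $\kappa\ge8$.} Let $D_t$ be the unexplored domain of $\gamma$, and let $S$ be the first time at which $\pa D_t$ contains no arc of $\TT$. The local properties in Proposition \ref{IG}(iii) also hold for $\gamma$.

As $t\uparrow S$, the unexplored arc of $\TT$ shrinks to a point $v$. The Loewner images of its endpoints are then at distance nearly $2\pi$, with the driving function between them. So they cannot both be hit at times accumulating at $S$, and one endpoint equals $v$ for all $t$ near $S$. At a time $\tau_z$ in this range, with $z$ rational, $v$ is a single prime end of $D_{\tau_z}$. It is therefore visited only once more, at time $S$. So $S$ is the last visit to $\TT$, and $v=y$.

Fix a rational $z\in\D$ and a point $b\in\TT\sem\{1\}$. The event $\{\tau_z<\tau_b\}$ is determined by $D_{\tau_z}$. On this event, the law of $\gamma[0,\tau_z]$ has a density with respect to chordal SLE$_\kappa$ from $1$ to $b$, and the density depends only on $D_{\tau_z}$. So the two processes have the same conditional law given $D_{\tau_z}$. For both processes, the future after $\tau_z$ determines $D_{\tau_z}$, and depends on the past only through it.

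Apply Proposition \ref{IG}(iii), and let $b$ range over a countable dense set. We find that, on $\{\tau_z<S\}$, after $\beta$ reaches $z$ it continues as SLE$_\kappa(\frac\kappa2-4;\frac\kappa2-4)$. The force points are the endpoints of the arc of $\TT$ that it has covered.

The hitting times of such points $z$ accumulate at $T$ from above. So the same equation holds from time $T$ on. The force points start at the two prime ends at $y$, one of which is the tip. This is the first claim.

The reversal of chordal SLE$_\kappa$, run from the time it reaches a given boundary point, is the same process in a conformally equivalent marked domain. So the last statement of Proposition \ref{IG}(iii) applies. It shows that $\gamma[0,S]$ is a chordal SLE$_\kappa(\frac\kappa2-4)$ from $0$ to $\eps\infty$ in $\St_\pi$, with force point $-\eps\infty$. By (\ref{strip}), the drift is $-\eps=\eps\nu$. $\Box$

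\section{Reversibility}\label{rev}
\subsection{The limit of the twist}
We keep the notation of Section \ref{contact}. Let $X$ be the twist of $\beta$, taken in $[0,2\pi)$.

\begin{Proposition}\label{limit}
Almost surely, $X_p\ne0$ for all small $p$, and $X_p\to\pi(1+\eps\nu)$ as $p\to0$.
\end{Proposition}
{\bf Proof.} Let $\nu_p=X_p/\pi-1$ and $p^*=p-p^2/\pi^2$. Given $\beta_p$, the rest of the trace crosses an annulus of modulus $p$, and we may read it from either end. Let $\xi$ be its annulus driving function. Define
$$Z_p=\frac\pi p\,(\xi_{p^*}-\xi_p),$$
writing $Z_p^\beta$ if we read from the tip of $\beta_p$, and $Z_p^\gamma$ if we read from $1$. By Proposition \ref{gibbs}(ii), for a.e.\ $p$,
\begin{equation}\label{same}
Z_p^\beta-\nu_p\quad\text{and}\quad Z_p^\gamma-\nu_p\quad\text{have the same law.}
\end{equation}
We compute both laws in the limit $p\to0$.

By (\ref{twist}), with a continuous lift of $X$ in the increment,
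$$Z_p^\beta=\frac\pi p\,(X_{p^*}-X_p)-\frac\pi p\int_{p^*}^p\HA_I(q,X_q)\,dq .$$
The process $X$ is admissible by Proposition \ref{gibbs}(i). Let $d(p)=\EE\int_{p^*}^p|m(q,X_q)|\,dq$. By Lemma \ref{finite} and Fubini's theorem, $\int_0^1d(p)p^{-2}dp<\infty$. So there is a sequence $p_n\downarrow0$ along which (\ref{same}) holds and $d(p_n)=o(p_n)$.

Along this sequence, (\ref{SDE}) shows that $\frac\pi p(X_{p^*}-X_p)$ converges in law to $N(0,\kappa)$. Also, $X$ moves by $O(p)$ in probability on $[p^*,p]$, while $\|X_p\|/p\to\infty$. By (\ref{HI}), it follows that $\frac p\pi\HA_I(q,X_q)+\nu_p\to0$ in probability, uniformly on that interval. Hence
\begin{equation}\label{side1}
Z_{p_n}^\beta-\nu_{p_n}\to N(0,\kappa)\quad\text{in law.}
\end{equation}

Next, let $\varphi_p$ map $\D\sem\beta_p$ onto $\St_p/2\pi\Z$, with $1\mapsto0$. The imaginary part of $\frac\pi p\varphi_p$ is $\pi$ times the harmonic measure of $\beta_p$. As $p\to0$, it converges to $\pi$ times the harmonic measure of $\beta[0,T]$, locally uniformly on $U\cup(\TT\sem\{y\})$. So $\frac\pi p\varphi_p$ converges to the map from $U$ onto $\St_\pi$.

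Moreover, $\frac p\pi\HA(p,\frac p\pi z)\to\coth_2(z)$. So the annulus equation on $[p^*,p]$, rescaled by $\pi/p$, tends to the strip equation on $[0,1]$. The hull of $\gamma$ at strip time $1$ is relatively compact in $U\cup(\TT\sem\{y\})$. Hence $Z_p^\gamma$ converges a.s.\ to the strip driving function at time $1$. By Proposition \ref{after}, this limit is $\sqrt\kappa B_1+\eps\nu$, where $B_1$ is independent of $(\nu_p,\eps)$.

Comparing with (\ref{same}) and (\ref{side1}), we get $\EE\exp\big(i\lambda(\eps\nu-\nu_{p_n})\big)\to1$ for every real $\lambda$. Therefore
\begin{equation}\label{conv}
\nu_{p_n}\to\eps\nu\quad\text{in probability.}
\end{equation}

By Lemma \ref{finite}, $X_p$ converges a.s.\ on the circle. If $\kappa<8$, then $|\nu|<1$, and the proof is complete. If $\kappa\ge8$, the limit on the circle is $0$, and it remains to show that $X$ does not visit $0$ at arbitrarily small times.

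Let $n<j$, and let $E_{n,j}$ be the event that $X$ hits $0$ during $[p_j,p_n]$. Reflecting $X$ after the first such hit preserves its law, by (\ref{SDE}). On $E_{n,j}$, the reflection changes the sign of $\nu_{p_n}$ and leaves $\nu_{p_j}$ unchanged. Thus $\PP[E_{n,j}]\le2\PP[\nu_{p_n}\nu_{p_j}\le0]$. This tends to $0$ as $n,j\to\infty$, by (\ref{conv}). $\Box$

\subsection{Proof of Theorem \ref{main}}
{\it Part (c).} The twist of $\beta$ is admissible, and its law is invariant under $X\mapsto-X$. By Proposition \ref{limit}, $\|X_{0+}\|=\|x_\kappa\|$. By Lemma \ref{reference}, the twist of disc SLE$(\kappa,\Lambda_\kappa)$ has the same three properties. So the two laws agree by Lemma \ref{unique}, and $\beta[0,T]$ is a disc SLE$(\kappa,\Lambda_\kappa)$ trace.

The limit in Proposition \ref{limit} is $x_\kappa$ when $\eps=-1$, and $2\pi-x_\kappa$ when $\eps=1$. This is the rule in Definition \ref{full}(ii) for $\kappa\ne6$.

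Let $\kappa=6$. By Proposition \ref{gibbs}(ii), $\PP[\eps=1\,|\,\beta_p]$ is a function of $X_p$ for a.e.\ $p$. Its limit $\PP[\eps=1\,|\,\beta[0,T]]$ is thus measurable with respect to the germ of $X$ at $0$. That germ is trivial, since $X$ starts at $\pi$ with locally bounded drift. By reflection symmetry, the limit is $1/2$.

Proposition \ref{after} now completes the proof of (c).

It follows that, for a.e.\ $(p,x)$, the limits in Definition \ref{full} exist and the full annulus SLE$_\kappa$ has the law $\mathcal A^*_{p,x}$. From any initial state, the twist has a density after a positive time. So the limits exist for every $(p,x)$.

\medskip
{\it Part (a).} By Proposition \ref{gibbs}(ii), the full annulus SLE$_\kappa$ is reversible for all states $(p,x)$ outside a null set $N$. Now fix any $(D,a,b)$. Let $\gamma$ be the full trace from $a$ to $b$, and let $\gamma_\delta$ be its initial piece that lowers the modulus by $\delta$. Let $\beta$ be its reversal, and let $\beta_q$ be $\beta$ stopped at modulus $q>0$.

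For a.e.\ $\delta$, the state of $D\sem\gamma_\delta$ is a.s.\ outside $N$. So, given $\gamma_\delta$, the curve $\beta$ is a full annulus SLE$_\kappa$ in that domain. As $\delta\to0$, the driving function of $\beta_q$ in $D\sem\gamma_\delta$ converges to its driving function in $D$. Since $\Lambda_\kappa$ is smooth, $\beta_q$ is an annulus SLE$(\kappa,\Lambda_\kappa)$ trace in $D$.

For a.e.\ $(\delta,q)$, when $\gamma_\delta$ and $\beta_q$ are disjoint, the state of the annulus between them is a.s.\ outside $N$. This follows from Fubini's theorem, since the twist has a density and the time changes are absolutely continuous. So, given $\gamma_\delta$ and $\beta_q$, the curve $\gamma$ continues as a full annulus SLE$_\kappa$ toward the tip of $\beta_q$.

Let $\delta\to0$ again. Given $\beta_q$, the remaining curve, read from $a$, is a full annulus SLE$_\kappa$ in $D\sem\beta_q$. For a.e.\ $q$, the state of this domain is a.s.\ outside $N$, so the same holds when it is read from the tip of $\beta_q$. Thus $\beta$ is a full annulus SLE$_\kappa$ from $b$ to $a$.

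\medskip
{\it Part (b).} Given the initial piece, the rest of the trace is a radial SLE$_\kappa$. By (c), its reversal is a full disc SLE$_\kappa$. After a stopping time that precedes contact, this continues as a full annulus SLE$_\kappa$. By (a), the piece between the two tips has this law in either direction. $\Box$

\section{A Particular Solution}
Let $\kappa=6$, so that $\sigma=-1/3$ and $x_\kappa=\pi$. The heat equation for $\Theta_I$ shows that $\Theta_I^{1/3}$ solves (\ref{PDE}). It tends to $1$ as $p\to\infty$, and by (\ref{small}) it has the asymptotics of Lemma \ref{laplace}. So Lemma \ref{reference} holds for it too, and Lemma \ref{unique} shows that it gives the same drift as $\Psi$. This means that $\Lambda_6\equiv0$.

Thus the reversal of radial SLE$_6$ does not feel its target until it reaches the boundary. It then chooses a side by a fair coin and finishes as a chordal SLE$_6$.

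\end{document}
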